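# SMALL DATA IN $\dot F^{-1,q}_\infty(\mathbb R^3)$ AND THE BLOW-UP PROBLEM FOR THE INCOMPRESSIBLE NAVIER–STOKES EQUATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, for $q>2$, smallness of the initial velocity in the critical space $\dot F^{-1,q}_\infty(\mathbb R^3)$ gives no protection against singularities of the 3D Navier–Stokes equations. There is a smooth datum of arbitrarily small norm whose lifespan is at most that of every datum in the unit ball of $L^\infty$. Hence global regularity for small data in this space is equivalent to global regularity for all bounded data. If a singularity of Type I in $L^4$ exists, then compactly supported smooth data of arbitrarily small norm blow up. With an arbitrarily small smooth force, such data blow up unconditionally. For $q=2$, small data are globally regular by the theorem of Koch and Tataru.

**Keywords:** Navier–Stokes equations; Triebel–Lizorkin space; small data; blow-up.

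## 1. Introduction

We study the incompressible Navier–Stokes equations in $\mathbb R^3$:
$$
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=f,\qquad \operatorname{div}u=0,\qquad u|_{t=0}=u_0. \tag{1.1}
$$
The force $f$ is zero unless stated otherwise.

Leray [22] constructed global weak solutions of finite energy. Fujita and Kato [11] found that data which are small in a scaling invariant norm generate global smooth solutions. The admissible norm was then weakened step by step (see [3, 17, 24]), until Koch and Tataru [20] reached $BMO^{-1}=\dot F^{-1,2}_\infty$. Meyer [24] and Cannone [3] asked whether the small data theory extends to the largest critical space $\dot B^{-1}_{\infty,\infty}$.

Beyond $BMO^{-1}$, the solution map is discontinuous. Bourgain and Pavlović [1] proved norm inflation in $\dot B^{-1}_{\infty,\infty}$; see also [13, 29, 30]. Deng and Yao [10] proved it in $\dot F^{-1,q}_\infty$ for every $q>2$. Uniqueness fails too. This is known for large data in $BMO^{-1}$ [6, 7], for small data in $\dot B^{-1}_{\infty,q}$ with $q>2$ [5], and for Leray–Hopf solutions [15, 16]. Palasek [26] obtained arbitrary growth from data bounded in $BMO^{-1}$.

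None of these results shows that the smooth solution issued from a small datum breaks down. They leave open whether the main conclusion of Koch and Tataru, global regularity, survives for $q>2$.

Meanwhile, singularities have been found for large data or forces. OpenAI [25] proved blow-up with a smooth force (see also [21]). Alpöge and Buckmaster have announced a computer-assisted proof without force, whose certificate had not been released according to [12, §1]. We show that for $q>2$ the small data problem is no better behaved than the large data problem.

Let $\Delta_j$, $j\in\mathbb Z$, be the homogeneous Littlewood–Paley blocks.

**Definition 1.1.** For $1<q<\infty$ and distributions modulo polynomials, set
$$
\|v\|_{\dot F^{-1,q}_\infty}=\inf_{v=\sum\Delta_jv_j}\big\|\,\|2^{-j}v_j\|_{\ell^q}\big\|_{L^\infty},
\qquad
\|v\|_{\dot B^{-1}_{\infty,q}}=\big\|2^{-j}\|\Delta_jv\|_\infty\big\|_{\ell^q}.
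$$

Taking $v_j=(\Delta_{j-1}+\Delta_j+\Delta_{j+1})v$ gives $\dot B^{-1}_{\infty,q}\hookrightarrow\dot F^{-1,q}_\infty$. All our smallness estimates are proved in $\dot B^{-1}_{\infty,q}$, so they also hold in $\dot B^{-1}_{\infty,\infty}$.

With $\mathbb P$ the Leray projection, (1.1) takes the integral form
$$
u=e^{t\Delta}u_0-B(u,u),\qquad B(u,v)=\mathcal D(u\otimes v),\qquad
\mathcal DF(t)=\int_0^te^{(t-s)\Delta}\mathbb P\operatorname{div}F(s)\,ds. \tag{1.2}
$$

**Definition 1.2.** Let $u_0$ be divergence free with $|u_0|\le C\log(e+|x|)$. A *regular solution* on $[0,T)$ is a solution of (1.2) such that, for each $T'<T$,
$$
|u(x,t)|\le C_{T'}\min\{\log(e+|x|),\,t^{-1/2}\}\qquad(0<t\le T').
$$
The *lifespan* $T^*(u_0)$ is the supremum of all such $T$.

Regular solutions are unique (Lemma 2.4). For bounded data they are the usual bounded mild solutions [14, 19]. They are smooth for $t>0$. If $0<T^*<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\uparrow T^*$.

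Our first theorem applies to singularities of any kind.

**Theorem 1.3.** *Let $2<q<\infty$ and $\delta>0$. There is a smooth divergence free $u_0$ with $|u_0|\le\log(e+|x|)$ and $\|u_0\|_{\dot F^{-1,q}_\infty}<\delta$ such that*
$$
0<T^*(u_0)\le T^*(U_0)\quad\text{for every divergence free }U_0\text{ with }\|U_0\|_\infty\le1 .
$$
*In particular, the solution with datum $u_0$ is global if and only if the solutions with all bounded data are global.*

Let $\mathcal V$ be the space of smooth, compactly supported, divergence free fields. We say that a *Type I singularity exists* if some $U_0\in L^4\cap L^\infty$ has $T=T^*(U_0)<\infty$ and
$$
\|U(t)\|_4\le M(T-t)^{-1/8}\qquad(0\le t<T). \tag{1.3}
$$
The bound (1.3) holds whenever $|U|\le C(|x|+\sqrt{T-t})^{-1}$. Thus it covers discretely self-similar and rotated self-similar singularities with this decay.

**Theorem 1.4.** *Assume that a Type I singularity exists. Let $2<q<\infty$, $\delta>0$ and $v_0\in\mathcal V$. There is $u_0\in\mathcal V$ with*
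$$
\|u_0-v_0\|_{\dot F^{-1,q}_\infty}<\delta,\qquad T^*(u_0)<\delta .
$$

**Theorem 1.5.** *Let $2<q<\infty$, $\delta>0$, $k\in\mathbb N$ and $v_0\in\mathcal V$. There are $u_0\in\mathcal V$ and $f\in H^\infty(\mathbb R^3\times(0,\infty))$, vanishing for $t\ge1$, such that*
$$
\|u_0-v_0\|_{\dot F^{-1,q}_\infty}+\|f\|_{H^k(\mathbb R^3\times(0,\infty))}<\delta ,
$$
*and the smooth finite energy solution of (1.1) satisfies $\limsup_{t\uparrow T}\|u(t)\|_\infty=\infty$ for some $T<\delta$.*

**Remark 1.6.** (i) The range $q>2$ is sharp. For $q=2$, small data are global by [20], and the same fixed point argument allows a force as in Theorem 1.5 with $k\ge3$. The logarithmic bound in Definition 1.2 is preserved along the Picard iteration by Lemma 2.3.

(ii) We do not construct a singularity of the unforced equations, and we do not use the announced one. Theorems 1.3 and 1.4 transfer an existing singularity to small data. If the announced result is confirmed, Theorem 1.3 disproves small data global regularity for every $q>2$, whatever the blow-up rate.

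(iii) The datum in Theorem 1.3 does not decay, and its solution may become unbounded at spatial infinity. We obtain compactly supported data only under (1.3) or with a force.

The proofs rest on an approximation result: every smooth flow is a limit of flows with small data. To prove it, we sum many lacunary frequencies as in [1]. We also use modulated shear waves with a rank one decomposition of the stress, as in [7, 9, 26]. Palasek [26] remarks that such a combination, and the approximation of general solutions, should be possible.

Approximation alone gives no singularity, because blow-up may be unstable. For Theorem 1.3, we place better and better approximations of all bounded flows at larger and larger distances. For Theorem 1.4, we find a singularity that is stable in finite codimension, following the ergodic method of Ruelle [27], and reach its stable set by Brouwer's theorem. For Theorem 1.5, a small force removes the approximation error. Related compactness and gluing arguments appear in [28] and [4].

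Section 2 defines the initial data and contains three lemmas. Section 3 estimates the first and second approximation terms and the remainder, constructs the stable set, and proves the theorems.

*Notations.* We write $\|\cdot\|_p$ for the $L^p(\mathbb R^3)$ norm, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $(\operatorname{div}F)_j=\sum_l\partial_lF_{jl}$. Subscripts on constants show their dependence. We use the standard local theory in $L^p$ and $H^k$ freely, including uniqueness, smoothing, persistence of regularity and continuous dependence [14, 17, 19].

## 2. Construction of initial data

Let $\theta_1,\dots,\theta_6$ be the vectors $(\mathbf e_j\pm\mathbf e_l)/\sqrt2$ with $j<l$, and let $\xi_i$ be the remaining coordinate vector, so that $\xi_i\perp\theta_i$. The matrices $\theta_i\otimes\theta_i$ form a basis of the symmetric matrices, and their sum is $2I$. Let $\gamma_i(S)$ be the coordinates of $S$ in this basis.

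Given $b\in\mathcal V$, put $S=\nabla b+(\nabla b)^T$, so that $\operatorname{div}S=\Delta b$. Choose $\zeta\in C_c^\infty$ equal to $1$ on $\operatorname{supp}b$, and $\kappa\ge1+\max_i\|\gamma_i(S)\|_\infty$. The functions $\phi_i=2\zeta\sqrt{\kappa-\gamma_i(S)}$ belong to $C_c^\infty$ and satisfy
$$
\frac14\sum_{i=1}^6\phi_i^2\,\theta_i\otimes\theta_i=2\kappa\zeta^2I-S,
\qquad\text{hence}\qquad
\mathbb P\operatorname{div}\frac14\sum_{i=1}^6\phi_i^2\,\theta_i\otimes\theta_i=-\Delta b. \tag{2.1}
$$

Extend $(\phi_i,\theta_i,\xi_i)$ periodically in the index. Let $m\ge1$ be an integer and $N\ge2$ a power of two. For $1\le\nu\le6m$, define
$$
N_\nu=N^{3^{\nu-1}},\qquad
\Phi_\nu=m^{-1/2}\phi_\nu\cos(N_\nu\xi_\nu\cdot x),\qquad
J_\nu=\xi_\nu\otimes\theta_\nu-\theta_\nu\otimes\xi_\nu,
$$
$$
h_\nu=e^{-N_\nu^2t}\operatorname{div}(\Phi_\nu J_\nu),\qquad h=\sum_{\nu=1}^{6m}h_\nu . \tag{2.2}
$$
Our data are built from the fields $h(0)$. The parameters are always chosen in the order $b$, $m$, $N$.

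**Remark 2.1.** (i) Since $J_\nu$ is antisymmetric, $h(t)\in\mathcal V$. Its support lies in $\operatorname{supp}\zeta$, and
$$
h_\nu=m^{-1/2}e^{-N_\nu^2t}\big(N_\nu\phi_\nu\sin(N_\nu\xi_\nu\cdot x)\,\theta_\nu+O_b(1)\big). \tag{2.3}
$$

(ii) If $b$ ranges over a bounded subset of a finite dimensional subspace of $\mathcal V$, we use the same $\zeta$ and $\kappa$ for all $b$. Then all constants below are uniform, and $h(0)$ depends continuously on $b$ in every $H^k$.

**Lemma 2.2.** *(a) The set $\{\Delta b:b\in\mathcal V\}$ is dense in $\mathcal V$ for the $H^2$ norm.*

*(b) There is an absolute constant $C_1$ such that every smooth divergence free $U_0$ with $\|U_0\|_\infty\le2$ is a locally uniform limit of fields $\Delta b$, with $b\in\mathcal V$ and $\|\Delta b\|_\infty\le C_1$.*

*Proof.* (a) The space $\mathcal V$ is dense in the divergence free part of $H^4$. The Laplacian maps that space onto a dense subspace of the divergence free part of $H^2$.

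(b) The field $\psi(x)=\int_0^1sU_0(sx)\times x\,ds$ satisfies $\operatorname{curl}\psi=U_0$ and $|\psi|\le|x|$. Take $\chi\in C_c^\infty$ equal to $1$ on the unit ball. The fields $\operatorname{curl}(\chi(x/R)\psi)\in\mathcal V$ are bounded by an absolute constant and equal $U_0$ on $B_R$. Now apply (a) and $H^2\subset L^\infty$. ∎

Let $L^\infty_\omega$ have the norm $\|v/\omega\|_\infty$, where $\omega=\log(e+|x|)$ or $\omega=\langle x\rangle^\beta$ with $0\le\beta\le\frac12$. Let $X$ be one of these spaces or $L^2\cap L^\infty$. The kernel of $e^{t\Delta}\mathbb P\operatorname{div}$ is bounded by $C(|x|+\sqrt t)^{-4}$, and $\omega(x-y)\le C\omega(x)\langle y\rangle^{1/2}$. Hence, with an absolute constant $C_0$,
$$
\|e^{t\Delta}v\|_X\le C_0\|v\|_X,\qquad
\|e^{t\Delta}\mathbb P\operatorname{div}F\|_X\le C_0t^{-1/2}\|F\|_X\qquad(0<t\le1). \tag{2.4}
$$
For $T\le1$, define
$$
\|z\|_{Z_T(X)}=\sup_{0<t\le T}t^{1/4}\|z(t)\|_X,\qquad Z=Z_1(L^2\cap L^\infty).
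$$
By (2.4),
$$
\|B(z,z')\|_{Z_T(X)}\le CT^{1/4}\|z\|_{Z_T(L^\infty)}\|z'\|_{Z_T(X)} . \tag{2.5}
$$

**Lemma 2.3.** *There is an absolute $\eta_0>0$ with the following property. Suppose that*
$$
\|a(t)\|_\infty+\|a'(t)\|_\infty\le\eta_0t^{-1/2}+Mt^{-1/4}\qquad(0<t\le T\le1),
$$
*and let $Lz=B(a,z)+B(z,a')$. Then $I+L$ is invertible on $Z_T(X)$, with inverse bounded by a constant $C_M$. If $M=0$, then $L$ has norm at most $\frac12$ on $Z_T(X)$ and on $L^\infty(0,T;X)$.*

*Proof.* Use the equivalent norm $\sup e^{-\Lambda t}t^{1/4}\|z(t)\|_X$. By (2.4) and $e^{-r}\le\min(1,r^{-1/4})$, the norm of $L$ is at most
$$
C_0\sup_t\,t^{1/4}\int_0^t(t-s)^{-1/2}e^{-\Lambda(t-s)}\big(\eta_0s^{-3/4}+Ms^{-1/2}\big)\,ds\le C\eta_0+CM\Lambda^{-1/4}.
$$
Choose $\eta_0$ small and then $\Lambda$ large. For $M=0$, take $\Lambda=0$. The bound on $L^\infty(0,T;X)$ follows from $\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$. ∎

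**Lemma 2.4.** *Two regular solutions with the same datum coincide.*

*Proof.* Both are bounded for positive times, so it suffices to treat a short interval $(0,T']$. The difference $w=u-u'$ satisfies $w=-B(u,w)-B(w,u')$.

Fix $k$ and put $\beta=1/(2k+2)$. We have $|u|+|u'|\le C_\beta\langle x\rangle^\beta$. Applying (2.4) $k$ times gives $|w|\le C_kt^{k/2}\langle x\rangle^{1/2}$. Thus $W_k=\sup t^{-k/2}\langle x\rangle^{-1/2}|w|$ is finite.

With $M=\sup\sqrt t(\|u\|_\infty+\|u'\|_\infty)$, (2.4) also gives
$$
W_k\le C_0MW_k\int_0^1(1-s)^{-1/2}s^{(k-1)/2}\,ds .
$$
The integral tends to $0$ as $k\to\infty$, so $w=0$. ∎

## 3. Analysis of blow-up

We will show that the solution with datum $h(0)$ has the form
$$
u=h+U+z,
$$
where $U$ is the solution with datum $\Delta b$ and $z$ is small. The wave field $h$ approximates the first Picard iterate and decays quickly. The second iterate $-B(h,h)$ supplies the datum of $U$.

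The following consequence of (2.4) will be used repeatedly. If $F$ is supported in $\operatorname{supp}\zeta$, then
$$
|F(x,t)|\le\vartheta\,\Lambda^2e^{-\Lambda^2t}
\quad\Longrightarrow\quad
\|\mathcal DF\|_Z\le C_b\,\vartheta\Lambda^{1/2}. \tag{3.1}
$$
Indeed, $\Lambda^2e^{-\Lambda^2t}\le\Lambda^{1/2}t^{-3/4}$ and $\int_0^t(t-s)^{-1/2}s^{-3/4}ds=Ct^{-1/4}$.

### 3.1. The initial data and the first approximation terms

**Lemma 3.1.** *For $2<q<\infty$,*
$$
\|h(0)\|_{\dot B^{-1}_{\infty,q}}\le C_b\,m^{\frac1q-\frac12},\qquad
\sup_{t>0}\sqrt t\,\|h(t)\|_\infty\le C_b\,m^{-1/2},
$$
$$
\|e^{t\Delta}h(0)-h\|_Z\le C_{b,m}N^{-1/2}.
$$

*Proof.* Bernstein's inequality gives $\|\Delta_j\Phi_\nu\|_\infty\le C_bm^{-1/2}N_\nu2^{-j}$. For small $j$, write
$$
\phi\cos(N_\nu\xi\cdot x)=N_\nu^{-1}\big[\xi\cdot\nabla\big(\phi\sin(N_\nu\xi\cdot x)\big)-(\xi\cdot\nabla\phi)\sin(N_\nu\xi\cdot x)\big],
$$
and apply $\|\Delta_jv\|_\infty\lesssim2^j\|v\|_3$ to the last term. Together these bounds give
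$$
2^{-j}\|\Delta_jh_\nu(0)\|_\infty\le C_bm^{-1/2}\min(2^j/N_\nu,\;N_\nu/2^j).
$$
The $6m$ numbers $N_\nu$ are distinct powers of two, so Young's inequality yields the first estimate.

The second follows from (2.3) and $\sum_\nu N_\nu\sqrt t\,e^{-N_\nu^2t}\lesssim1$.

For the third, the divergence of an antisymmetric matrix field is solenoidal, so Duhamel's formula reads
$$
e^{t\Delta}h_\nu(0)-h_\nu=\mathcal D\big(e^{-N_\nu^2t}(\Delta+N_\nu^2)\Phi_\nu\,J_\nu\big).
$$
Since $|(\Delta+N_\nu^2)\Phi_\nu|\le C_bN_\nu$, we may apply (3.1) with $\vartheta=C_bN_\nu^{-1}$. ∎

### 3.2. The second approximation terms

**Lemma 3.2.** $\ \|B(h,h)+e^{t\Delta}\Delta b\|_Z\le C_{b,m}N^{-1/6}$.

*Proof.* **Step 1. Different frequencies.** If $\nu'<\nu$, then $N_{\nu'}\le N_\nu^{1/3}$, so $|h_\nu||h_{\nu'}|\le C_bN_\nu^{4/3}e^{-N_\nu^2t}$. By (3.1), each such pair contributes at most $C_bN_\nu^{-1/6}$.

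**Step 2. Equal frequencies.** Put $G_\nu=(4m)^{-1}\phi_\nu^2\,\theta_\nu\otimes\theta_\nu$. By (2.3),
$$
h_\nu\otimes h_\nu=2N_\nu^2e^{-2N_\nu^2t}\big(1-\cos(2N_\nu\xi_\nu\cdot x)\big)G_\nu+O_b\big(N_\nu e^{-2N_\nu^2t}\big).
$$
The last term contributes $O_b(N_\nu^{-1/2})$ by (3.1).

For a scalar function $\psi$, the field $Y=(\theta\cdot\nabla\psi)\xi-(\xi\cdot\nabla\psi)\theta$ is divergence free. Since $\theta\perp\xi$,
$$
\operatorname{div}\big(\psi\cos(2N_\nu\xi\cdot x)\,\theta\otimes\theta\big)
=\operatorname{div}\Big(\frac{\sin(2N_\nu\xi\cdot x)}{2N_\nu}\,\theta\otimes Y\Big).
$$
Take $\psi=\phi_\nu^2$. By (3.1), the oscillating term also contributes $O_b(N_\nu^{-1/2})$.

**Step 3. The main term.** Let $y_\nu(t)=e^{t\Delta}\mathbb P\operatorname{div}G_\nu$. Since $G_\nu\in C_c^\infty$, both $y_\nu$ and $\partial_ty_\nu$ are bounded in $L^2\cap L^\infty$. Therefore, in this norm,
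$$
\mathcal D\big(2N_\nu^2e^{-2N_\nu^2t}G_\nu\big)
=\int_0^t2N_\nu^2e^{-2N_\nu^2s}y_\nu(t-s)\,ds
=y_\nu(t)+O_b\big(e^{-2N_\nu^2t}+N_\nu^{-2}\big).
$$
The error is $O_b(N_\nu^{-1/2})$ in $Z$. Finally, $\sum_\nu y_\nu=-e^{t\Delta}\Delta b$ by (2.1). ∎

Lemmas 3.1 and 3.2 show that the total error
$$
g:=e^{t\Delta}h(0)-h-B(h,h)-e^{t\Delta}\Delta b
\qquad\text{satisfies}\qquad
\|g\|_Z\le C_{b,m}N^{-1/6}. \tag{3.2}
$$
As $h$ is bounded and compactly supported, the kernel bound also gives
$$
|g(x,t)|\le C_{b,m,N}\langle x\rangle^{-4}\qquad(0<t\le1). \tag{3.3}
$$

### 3.3. The remainder

**Proposition 3.3.** *Let $2<q<\infty$, $0<t_1\le T\le1$, $k\in\mathbb N$, $\varepsilon>0$, $v_0\in\mathcal V$ and $f\in C([0,T];H^\infty)$. Let $\sigma\mapsto U_{0,\sigma}$ be an affine map from a finite dimensional space into $\mathcal V$. Assume that the smooth solutions $U_\sigma$ with these data and force $f$ exist on $[0,T]$ for all $\sigma$ in a compact set $K$.*

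*Then there are $u_{0,\sigma}\in\mathcal V$, $\sigma\in K$, whose solutions $u_\sigma$ with force $f$ exist on $[0,T]$, depend continuously on $\sigma$ in $C([0,T];H^k)$, and satisfy*
$$
\|u_{0,\sigma}-v_0\|_{\dot B^{-1}_{\infty,q}}<\varepsilon,\qquad
\sup_{t_1\le t\le T}\|u_\sigma(t)-U_\sigma(t)\|_{H^k}<\varepsilon .
$$

*Proof.* The $U_\sigma$ are uniformly bounded in every $C([0,T];H^l)$. Given $\varepsilon'>0$, Lemma 2.2(a) provides an affine family $b_\sigma\in\mathcal V$ with $\|v_0+\Delta b_\sigma-U_{0,\sigma}\|_{H^2}\le\varepsilon'$ on $K$. Set $u_{0,\sigma}=v_0+h_\sigma(0)$. All estimates are uniform on $K$ by Remark 2.1, so we drop $\sigma$.

We seek $u=h+U+z$. The force cancels, and $z$ must solve
$$
z+B(h+U,z)+B(z,h+U)=G-B(z,z),
$$
where
$$
G=g+e^{t\Delta}(v_0+\Delta b-U_0)-B(h,U)-B(U,h).
$$
By Lemma 3.1, (2.4) and (3.2),
$$
\|G\|_{Z_T(L^2\cap L^\infty)}\le C_U\big(\varepsilon'+C_bm^{-1/2}+C_{b,m}N^{-1/6}\big).
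$$
This is as small as we wish when $\varepsilon'$, $m$ and $N$ are chosen in turn. For large $m$, Lemma 2.3 applies with $a=a'=h+U$ and with $M$ depending only on $U$. By (2.5), the contraction principle gives a solution with $\|z\|\le C_U\|G\|$ in $Z_T(L^2\cap L^\infty)$.

Lemma 2.3 also gives uniqueness in $Z_T(L^\infty)$. Thus $u$ agrees with the smooth solution, which therefore exists on $[0,T]$.

On $[t_1/2,T]$, we have $h\to0$ in $L^2\cap L^\infty$ as $N\to\infty$. Hence $u-U$ is arbitrarily small in that norm. Parabolic smoothing bounds $u$ in $H^{k+1}$ on $[t_1,T]$ independently of the parameters, and interpolation gives the $H^k$ estimate. The estimate of the datum follows from Lemma 3.1, since $q>2$. Continuity in $\sigma$ follows from Remark 2.1(ii). ∎

### 3.4. The stable set of a Type I singularity

Let $H$ be the Hilbert space of divergence free fields in $\dot H^{3/4}$. Then $\mathcal V$ is dense in $H$, we have $H\subset L^4$, and
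$$
\|e^{t\Delta}\mathbb P\operatorname{div}(a\otimes a')\|_H\le Ct^{-7/8}\|a\|_4\|a'\|_4 . \tag{3.4}
$$

**Proposition 3.4.** *Assume that a Type I singularity exists. Then there are $V_*\in H$, a finite dimensional subspace $E\subset H$, and a Lipschitz map $\Psi$ from a ball about $0$ in $E^\perp$ to $E$, with $\Psi(0)=0$, such that the following holds. For every $y$ in this ball, the mild solution with datum $V_*+y+\Psi(y)$ exists in $C([0,1);L^4)$, and its $L^4$ norm is unbounded as $t\uparrow1$.*

*Proof.* **Step 1. A compact set of singular solutions.** Let $U$ satisfy (1.3), and shift time so that it blows up at $t=0$. Its pressure satisfies $\|P(t)\|_2\lesssim|t|^{-1/4}$.

We use the regularity criterion of [2, 23]. There is $\varepsilon_0>0$ such that a smooth solution in $Q_r=B_r(x_0)\times(-r^2,0)$ with
$$
r^{-2}\int_{Q_r}\big(|U|^3+|P|^{3/2}\big)\le\varepsilon_0 \tag{3.5}
$$
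is bounded by $C/r$ in $Q_{r/2}$. For fixed small $r$, dominated convergence shows that (3.5) holds when $|x_0|$ is large. Since $U$ is unbounded, there is a point at which (3.5) fails for all small $r$. We take this point as the origin.

Define the zoom $\Theta V(x,t)=\frac12V(x/2,t/4)$. By (1.3) and the local theory in $L^4$, the fields $\Theta^nU$ and their derivatives are bounded on compact time intervals of $(-\infty,0)$, uniformly for large $n$. Let $\Omega$ be the set of their locally uniform limits as $n\to\infty$. It is nonempty, compact, metrizable and $\Theta$-invariant. Its elements are mild solutions on $(-\infty,0)$ with $\|V(t)\|_4\le M|t|^{-1/8}$.

We claim that $0\notin\Omega$. Suppose that $U_n=\Theta^nU\to0$ along a subsequence. For $R\ge2$, the pressures satisfy
$$
\|P_n(t)\|_{L^2(B_1)}\lesssim\|U_n(t)\|_{L^4(B_R)}^2+R^{-3/2}|t|^{-1/4}.
$$
Dominated convergence then gives $\int_{Q_1}(|U_n|^3+|P_n|^{3/2})\to0$, which contradicts the choice of the origin. Since $\Omega$ is compact and invariant, it follows that
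$$
\limsup_{t\uparrow0}|t|^{1/8}\|V(t)\|_4>0\qquad(V\in\Omega). \tag{3.6}
$$

Also $\|V(t)\|_4\to0$ as $t\to-\infty$. Hence
$$
V(-1)=-\int_{-\infty}^{-1}e^{(-1-s)\Delta}\mathbb P\operatorname{div}(V\otimes V)\,ds,
$$
and the integral converges in $H$ by (3.4). Fix an ergodic $\Theta$-invariant probability measure $\mu$ on $\Omega$.

**Step 2. The perturbation map.** Let $V\in\Omega$ and let $w_0\in H$ be small. By (3.4), the solution with value $V(-1)+w_0$ at $t=-1$ exists on $[-1,-\frac14]$. It has the form $V+w$ with $\sup_t\|w(t)\|_H\lesssim\|w_0\|_H$. Write
$$
\tfrac12w(\cdot/2,-\tfrac14)=A_Vw_0+R_V(w_0),
$$
where $A_V$ is the linearized map. Uniformly in $V$,
$$
\|A_V\|\le C,\qquad R_V(0)=0,\qquad
\|R_V(w)-R_V(w')\|\le C(\|w\|+\|w'\|)\|w-w'\| .
$$
For fixed $w\in L^4$, local uniform convergence of $V$ in $\Omega$ implies convergence of $V(t)\otimes w$ in $L^2$. Thus $V\mapsto A_V$ is strongly continuous.

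Let $s_k(A)=\inf\{\|A-R\|:\operatorname{rank}R<k\}$, so that $\|\wedge^kA\|=s_1(A)\cdots s_k(A)$. The heat part of $A_V$ has norm at most $2^{-1/4}$, by scaling.

Cwikel's theorem [8] states that $a(x)|\nabla|^{-3/4}$, acting on $L^2(\mathbb R^3)$, has $s_k\le C\|a\|_4k^{-1/4}$. Thus multiplication by $V(s)$, as a map from $H$ to $L^2$, has $s_k\le Ck^{-1/4}$. Since $s_1+\dots+s_k$ is a norm, we may integrate this bound in the Duhamel term against the integrable factor $(-\frac14-s)^{-7/8}$. We obtain
$$
s_k(A_V)\le2^{-1/4}+Ck^{-1/4}.
$$
In particular, $\sup_V\|\wedge^kA_V\|<1$ for large $k$.

**Step 3. A dichotomy along one orbit.** Put
$$
A_n=A_{\Theta^nV},\qquad A^{j,n}=A_{n-1}\cdots A_j,\qquad a_n^k(V)=\log\|\wedge^kA^{0,n}\| .
$$
The functions $a_n^k$ are lower semicontinuous, subadditive, and bounded above by $C_kn$. By Kingman's theorem [18],
$$
\frac{a_n^k}{n}\to l_k=\inf_n\frac1n\int a_n^k\,d\mu\in[-\infty,\infty)\qquad\mu\text{-a.e.}
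$$
Here $l_0=0$, and $l_k<0$ for large $k$. Let $d\ge0$ be the least integer with $l_{d+1}<l_d$. Then $0=l_0\le\dots\le l_d$. Choose $\gamma>0$ with $l_{d+1}<l_d-4\gamma$.

For almost every $V$, all real $L>l_k$ and all $\varepsilon>0$, we have
$$
\log\|\wedge^kA^{j,n}\|\le L(n-j)+\varepsilon n+C\qquad(0\le j\le n). \tag{3.7}
$$
To see this, choose $p$ and a bounded Borel function $\tilde a\ge a_p^k$ with $\int\tilde a\,d\mu<pL$. Split $[j,n)$ into blocks of length $p$, and average over the $p$ possible offsets. Subadditivity bounds the left side of (3.7) by
$$
p^{-1}\sum_{i=j}^{n-1}\tilde a(\Theta^iV)+C_p .
$$
By Birkhoff's theorem, this is at most $L(n-j)+\varepsilon n+C$. Fix one $V$ for which (3.7) and the limits above hold.

If $d=0$, let $E=\{0\}$. Otherwise, for large $n$,
$$
s_d(A^{0,n})\ge e^{-\gamma n},\qquad s_{d+1}(A^{0,n})\le e^{-4\gamma n}.
$$
Let $E^n$ be the spectral subspace of $|A^{0,n}|$ for its $d$ largest eigenvalues. A unit vector $w\perp E^n$ satisfies $\|A^{0,n+1}w\|\le Ce^{-4\gamma n}$, so its projection onto $E^{n+1}$ is $O(e^{-3\gamma n})$. Hence the $E^n$ converge to a $d$-dimensional subspace $E$.

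Let $\operatorname{vol}(A|_E)$ be the factor by which $A$ multiplies $d$-dimensional volume on $E$. For large $n$,
$$
\tfrac12\|\wedge^dA^{0,n}\|\le\operatorname{vol}(A^{0,n}|_E)\le\|\wedge^dA^{0,n}\| .
$$
Thus every $E_n=A^{0,n}E$ has dimension $d$, and
$$
\big|\log\operatorname{vol}(A^{j,n}|_{E_j})-l_d(n-j)\big|\le\varepsilon n+C_\varepsilon .
$$

Let $\Pi_n$ be the orthogonal projection onto $E_n$, and let $Q_n=I-\Pi_n$. Comparing volumes gives
$$
\|Q_nA^{j,n}\|\le\frac{\|\wedge^{d+1}A^{j,n}\|}{\operatorname{vol}(A^{j,n}|_{E_j})},\qquad
\|(A^{j,n}|_{E_j})^{-1}\|\le\frac{\|\wedge^{d-1}A^{j,n}\|}{\operatorname{vol}(A^{j,n}|_{E_j})},
$$
where the second inequality is needed only for $d\ge1$. By (3.7) and $l_{d-1}\le l_d$,
$$
\|Q_nA^{j,n}\|\le Ce^{-4\gamma(n-j)+\gamma n/2},\qquad
\|(A^{j,n}|_{E_j})^{-1}\|\le Ce^{\gamma n/2}. \tag{3.8}
$$

**Step 4. The stable set.** Fix $y\in E^\perp$. For a sequence with $\sup_ne^{2\gamma n}\|w_n\|\le\rho$, put $r_n=R_{\Theta^nV}(w_n)$, so that $\|r_n\|\lesssim\rho^2e^{-4\gamma n}$. Define
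$$
y_n=Q_nA^{0,n}y+\sum_{j<n}Q_nA^{j+1,n}r_j,
$$
$$
e_n=-\sum_{j\ge n}(A^{n,j+1}|_{E_n})^{-1}\Pi_{j+1}(A_jy_j+r_j).
$$
By (3.8),
$$
\|y_n\|\lesssim e^{-3\gamma n}(\|y\|+\rho^2),\qquad
\|e_n\|\lesssim e^{-2\gamma n}(\|y\|+\rho^2).
$$
The same estimates apply to differences. So, for small $\rho$ and $\|y\|\le c\rho$, the map $(w_n)\mapsto(y_n+e_n)$ is a contraction of this ball of sequences. Its fixed point is Lipschitz in $y$ and vanishes for $y=0$. Set $\Psi(y)=e_0$, so that $w_0=y+\Psi(y)$.

Since $Q_{n+1}A_n\Pi_n=0$, the fixed point satisfies $w_{n+1}=A_nw_n+R_{\Theta^nV}(w_n)$. By Step 2 and scaling, the solution with value $V(-1)+w_0$ at $t=-1$ exists on $[-1,0)$. It has the form $V+w$, where
$$
|t|^{1/8}\|w(t)\|_4\lesssim\|w_n\|_H\to0\qquad(-4^{-n}\le t\le-4^{-n-1}).
$$
By (3.6), $\|V(t)+w(t)\|_4$ is unbounded as $t\uparrow0$. Take $V_*=V(-1)$ and shift time. ∎

### 3.5. Proof of Theorem 1.3

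**Step 1. The datum.** Choose a sequence $v_k=\Delta b_k$ that is dense, for the uniform norm, in
$$
\{\Delta b:\ b\in\mathcal V,\ \|\Delta b\|_\infty\le C_1\},
$$
and in which every term occurs infinitely often.

Fix a small $\varepsilon>0$. Let $h^k$ and $g^k$ be the fields (2.2) and (3.2) for $b_k$. By Lemma 3.1 and (3.2), we can choose their parameters so that
$$
\|h^k(0)\|_{\dot B^{-1}_{\infty,q}}+\sup_{t>0}\sqrt t\,\|h^k(t)\|_\infty+\|g^k\|_Z\le\varepsilon2^{-k}\qquad(k\ge1). \tag{3.9}
$$
Let $h^k$ and $v_k$ be supported in $B_{\rho_k}(0)$. Choose points $x_k\to\infty$ such that the balls $B_{\rho_k+k}(x_k)$ are disjoint and $\log(e+|x|)\ge\sup|h^k|$ on the $k$-th ball. Define
$$
h=\sum_kh^k(\cdot-x_k),\qquad v=\sum_kv_k(\cdot-x_k),\qquad g=\sum_kg^k(\cdot-x_k),\qquad u_0=h(0).
$$
Then $u_0$ is smooth and divergence free, and $\|u_0\|_{\dot F^{-1,q}_\infty}\le C\varepsilon<\delta$. Moreover,
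$$
|h|\le\min\{\log(e+|x|),\,\varepsilon t^{-1/2}\},\qquad \|v\|_\infty\le C_1,\qquad \|g\|_Z\le\varepsilon .
$$
Because the supports are disjoint, dominated convergence gives
$$
g=e^{t\Delta}u_0-h-B(h,h)-e^{t\Delta}v .
$$
So $u=h+w$ solves (1.2) exactly when
$$
w+B(h,w)+B(w,h)=e^{t\Delta}v+g-B(w,w). \tag{3.10}
$$

**Step 2. Positive lifespan.** By Lemma 2.3 and (2.5), equation (3.10) has a solution in $Z_{T_0}(L^\infty)$ for small $T_0$. After decreasing $T_0$, the field $u=h+w$ satisfies $\sqrt t\|u(t)\|_\infty\le\eta_0$.

Let $\omega=\log(e+|x|)$. By Lemma 2.3, the operator $I+B(u,\cdot)$ is invertible on $Z_{T_0}(L^\infty_\omega)$ and on its subspace $L^\infty(0,T_0;L^\infty_\omega)$. The field $u$ lies in the first space, and its image $e^{t\Delta}u_0$ lies in the second. Hence $u$ lies in the second. Thus $u$ is a regular solution, and $T^*(u_0)>0$.

**Step 3. Comparison of lifespans.** Suppose that $\|U_0\|_\infty\le1$ and $T^*(U_0)<T^*(u_0)$. Replacing $U_0$ by its solution at a small positive time, we may assume that $U_0$ is smooth, $\|U_0\|_\infty\le2$, and $T=T^*(U_0)<T^*(u_0)$. Let $U$ be the corresponding solution. By Lemma 2.2(b), $v_k\to U_0$ locally uniformly along a subsequence.

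Put $T_1=\min(1,T/2)$ and $X=L^\infty_\omega$, now with $\omega=\langle x\rangle^{1/2}$. A tilde denotes the translate $\tilde a=a(\cdot+x_k)$. We have $w=u-h\in Z_{T_1}(L^\infty)$. By (3.10), the difference $z=\tilde w-U$ satisfies
$$
z+B(\tilde h+\tilde w,z)+B(z,\tilde h+U)
=e^{t\Delta}(\tilde v-U_0)+\tilde g-B(\tilde h,U)-B(U,\tilde h).
$$
The right side tends to $0$ in $Z_{T_1}(X)$ along the subsequence, for three reasons.

- The fields $\tilde v-U_0$ are uniformly bounded and tend to $0$ locally uniformly. Hence they tend to $0$ in $X$.
- We have $\sqrt t\,|\tilde h|\le\varepsilon2^{-k}$ on $B_k(0)$ and $\sqrt t\,|\tilde h|\le\varepsilon$ everywhere. Hence $\sup_t\sqrt t\,\|\tilde h(t)\|_X\to0$, and (2.4) applies.
- In the series for $\tilde g$, the tail is uniformly small by (3.9), and each fixed term tends to $0$ by (3.3).

Lemma 2.3 applies with $M$ independent of $k$, and gives $z\to0$ in $Z_{T_1}(X)$. Hence $\tilde u(T_1)\to U(T_1)$ in $X$.

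For $T_1<T'<T$, both $\tilde u$ and $U$ are bounded on $[T_1,T']$, uniformly in $k$. Apply Lemma 2.3 to their difference on successive intervals of length at most one. This gives $\tilde u(t)\to U(t)$ in $X$ for every $t\in[T_1,T)$. Therefore
$$
\sup_{T_1\le t<T}\|U(t)\|_\infty\le\sup_{T_1\le t\le T}\|u(t)\|_\infty<\infty ,
$$
which contradicts $T=T^*(U_0)$.

**Step 4. The equivalence.** A bounded datum with finite lifespan can be rescaled into the unit ball of $L^\infty$, and then $T^*(u_0)<\infty$ by Step 3. Conversely, if $T^*(u_0)<\infty$, then $u(T^*(u_0)/2)$ is a bounded datum with finite lifespan. ∎

### 3.6. Proof of Theorem 1.4

It suffices to find, for every $v_0$ and $\delta$, a datum as in the theorem with $T^*(u_0)\le2$. Indeed, the scaling $u_0\mapsto2^ju_0(2^j\cdot)$ preserves the critical norm and divides the lifespan by $4^j$.

Take $V_*$, $E$ and $\Psi$ from Proposition 3.4. Let $K$ be the closed unit ball of $E$, let $\Pi$ be the orthogonal projection onto $E$, and put $Q=I-\Pi$. Given $\varepsilon>0$, choose an affine family $U_{0,\sigma}\in\mathcal V$ with
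$$
\|U_{0,\sigma}-V_*-\sigma\|_H\le\varepsilon\qquad(\sigma\in K).
$$
Choose $t_1\le1$ so small that the corresponding solutions exist on $[0,t_1]$ and satisfy $\|U_\sigma(t_1)-U_{0,\sigma}\|_H\le\varepsilon$.

Proposition 3.3, with $f=0$, $T=t_1$ and $k=1$, gives data $u_{0,\sigma}\in\mathcal V$ within $\delta$ of $v_0$ in $\dot F^{-1,q}_\infty$. The map $Y(\sigma)=u_\sigma(t_1)-V_*$ is continuous into $H$, and $\|Y(\sigma)-\sigma\|_H\le3\varepsilon$.

For small $\varepsilon$, the continuous map
$$
\sigma\longmapsto\sigma-\Pi Y(\sigma)+\Psi(QY(\sigma))
$$
is well defined on $K$. Its values have norm at most $3(1+\operatorname{Lip}\Psi)\varepsilon\le1$. By Brouwer's theorem it has a fixed point $\sigma$; if $E=\{0\}$, take $\sigma=0$. At this point,
$$
u_\sigma(t_1)=V_*+y+\Psi(y),\qquad y=QY(\sigma).
$$
By Proposition 3.4, $\|u_\sigma(t)\|_4$ is unbounded as $t\uparrow t_1+1$. A bounded solution with datum in $\mathcal V$ is bounded in $L^4$ on finite time intervals. Hence $T^*(u_{0,\sigma})\le t_1+1\le2$. ∎

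### 3.7. Proof of Theorem 1.5

We use the following theorem of [25]; see also [4, 21]. *There are a force $F\in C_c^\infty(\mathbb R^3\times\mathbb R)$ and a smooth solution $(U,P)$ of (1.1) on $[0,1)$ with this force, supported in a fixed compact subset of $\mathbb R^3$, such that $\limsup_{t\uparrow1}\|U(t)\|_\infty=\infty$.*

Let $T=\min(\delta,1)/2$. Take a smooth function $\rho(t)$ equal to $1$ for $t\le\frac12$ and to $0$ for $t\ge1$. For $0<\lambda\le1$, set
$$
W(x,t)=\lambda U\big(\lambda x,1+\lambda^2(t-T)\big),\qquad
F_\lambda(x,t)=\rho(t)\lambda^3F\big(\lambda x,1+\lambda^2(t-T)\big).
$$
Then $W$ solves (1.1) on $[0,T)$ with force $F_\lambda$, has $W(0)\in\mathcal V$, and blows up at time $T$. Moreover, $\|F_\lambda\|_{H^k(\mathbb R^3\times(0,\infty))}\le C\lambda^{3/2}$. Fix $\lambda$ so that this norm is less than $\delta/3$.

Apply Proposition 3.3 to $W$ on $[0,T/2]$. It gives a solution $u^1$ with force $F_\lambda$, whose datum $u_0\in\mathcal V$ is within $\delta/3$ of $v_0$ in $\dot F^{-1,q}_\infty$. The difference $D=u^1-W$ is arbitrarily small in $C([T/4,T/2];H^l)$, for any prescribed $l$. Since
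$$
\partial_tD=\Delta D-\mathbb P\operatorname{div}(u^1\otimes D+D\otimes W),
$$
the same holds for any prescribed number of time derivatives of $D$.

Let $\chi(t)$ be smooth, equal to $1$ for $t\le T/4$ and to $0$ for $t\ge T/2$. Then $u=\chi u^1+(1-\chi)W$ solves (1.1) with datum $u_0$ and force
$$
f=F_\lambda+\chi'D-\chi(1-\chi)\operatorname{div}(D\otimes D).
$$
The last two terms can be made smaller than $\delta/3$ in $H^k(\mathbb R^3\times(0,\infty))$. Since $u=W$ on $[T/2,T)$, the solution blows up at time $T$. ∎
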